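\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Cm}{\mathcal C_m(q_0)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\title{{\bf Generalized covering radii of generalized Zetterberg codes via a single plane cubic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t^{\rm th}$ generalized covering radius of a linear code is the number of parity-check columns required, in the worst case, to span $t$ given syndromes. For generalized Zetterberg codes, Li, Li, Luo, and Sun recently proved an upper bound of $2t+1$ and two lower bounds. We give a short proof of their theorem in its full range. The upper bound rests on an exact identity between a count of three-column representations and the number of rational points of one explicit plane cubic. The identity holds in every characteristic and for every nonzero syndrome. Hasse's bound and one averaging step then replace the two families of double covers, the genus computations, and the induction of the original proof. The same tools give a short determination of the second radius of the binary codes.
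\end{abstract}

\section{Introduction}

The covering radius of a linear code is the least $r$ such that each syndrome is a combination of at most $r$ columns of a parity-check matrix; see \cite{CHLL}. Elimelech, Firer, and Schwartz \cite{EFS} asked instead for one set of columns that serves $t$ syndromes at once. The resulting parameter $\rho_t$ is the \emph{$t^{\rm th}$ generalized covering radius}. It has been interpreted in finite geometry \cite{AMNT}, and bounded by $2t+1$ for long double-error-correcting BCH codes \cite{XiongYip} and long Melas codes \cite{LiXiong}.

The parity-check columns of a Zetterberg code \cite{Zetterberg} are the elements of norm one in a quadratic extension of finite fields. The ordinary covering radius of these codes is at most three over every finite field. This was proved in odd characteristic in \cite{SHO,SLHO}, and in general by Xiong and Yan \cite{XiongYan}, who used separate character sum estimates for even and odd characteristic.

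Let $q_0$ be a prime power, let $m\ge1$, and write $q=q_0^m$ and $\delta=\gcd(2,q_0-1)$. We denote by $\Cm$ the generalized Zetterberg code of length $q+1$ over $\F_{q_0}$. The purpose of this paper is to give a simpler proof of the following theorem of Li, Li, Luo, and Sun.

\begin{theorem}[{\cite[Theorem~1.1]{LLLS}}]\label{thm:main}
Let $1\le t\le2m$.
\begin{enumerate}
\item[(i)] If $q_0\ge3$, or if $q_0=2$ and $m\ge2t+2$, then
\[\rho_t(\Cm)\le\min\{2t+1,2m\}.\]
\item[(ii)] If $2\le t\le m$ and $q\ge\Theta_{q_0,t}:=\dfrac{q_0^{t(2t-1)}}{\delta^{2t-1}(2t-1)!}$, then $\rho_t(\Cm)\ge2t$.
\item[(iii)] Let $m=2s$. Assume that $t\le s-1$ if $q_0$ is even, and that $t\le s$ if $q_0$ is odd. Then
\[\rho_t(\Cm)\ge h_{q_0}(t):=\min\{\ell\ge t:\ q_0^{\ell-t}\ge1+(q_0-1)\ell\}.\]
\end{enumerate}
\end{theorem}

The substantial part is (i). Its proof in \cite{LLLS}, the only earlier one we know, estimates how many columns occur in three-column representations of a given syndrome. It starts from a criterion for sums of two columns and parametrizes the columns by the projective line. It then constructs an Artin--Schreier cover in even characteristic and a quadratic cover in odd characteristic, and computes the genus of each from its zeros and poles. Syndromes proportional to a column are excluded from this estimate, so the subspaces that contain one are handled by a further induction.

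We keep the idea of averaging to find a common summand \cite[Proposition~3.4]{LLLS}, but we count a different set. For a nonzero syndrome $a$, consider the pairs $(x,w)$ of columns for which $a-x$ and $1+w$ have the same norm. This condition is linear in two traces, and expanding one product shows that the number of pairs \emph{equals} the number of rational points of a plane cubic. No criterion, parametrization, character, or genus formula is needed. No syndrome is exceptional, so the induction disappears too. The one deep input that remains is Hasse's theorem on elliptic curves.

The ingredients have precedents. Up to the sign of one variable, our cubic is the one that Camarero and Mart\'inez \cite{CM} used for the split circle in their construction of quasi-perfect Lee codes; see also Mesnager, Tang, and Qi \cite{MTQ}. We transfer it to the norm-one group by the standard root count that links Zetterberg codes with Melas codes (see \cite{LW}), which is used for another purpose in \cite[Section~4]{LLLS}. For the lower bounds we claim no new idea. Part (ii) is the count of \cite[Theorem~IV.1]{XiongYip} as adapted in \cite{LiXiong,LLLS}. Part (iii) is the subfield construction of \cite{LLLS}, with its two cases merged into the kernel of one trace map.

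As a by-product, we obtain the second radius of the binary codes $\mathcal B_m=\mathcal C_m(2)$ without the enumeration of subspaces and the Kloosterman sums used in \cite{LLLS}.

\begin{theorem}[{\cite[Theorem~1.3(i)]{LLLS}}]\label{thm:binary}
We have $\rho_2(\mathcal B_1)=2$, $\rho_2(\mathcal B_2)=3$, $\rho_2(\mathcal B_3)=6$, and $\rho_2(\mathcal B_m)=5$ for all $m\ge4$.
\end{theorem}

The separate results of \cite{LLLS} on the equality $\rho_t=t$ and on the third binary radius are not treated here.

Section~\ref{sec:prelim} fixes the notation and records two standard facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bounds}, and Theorem~\ref{thm:binary} in Section~\ref{sec:binary}. Section~\ref{sec:conclusion} contains closing comments.

\section{Preliminaries}\label{sec:prelim}

Spans, subspaces, and dimensions are taken over $\F_{q_0}$. For $z\in\F_{q^2}$, write $\N(z)=z^{q+1}$ and $\Tr(z)=z+z^q$. Thus $z$ is a root of $Z^2-\Tr(z)Z+\N(z)$, and
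\begin{equation}\label{eq:polar}
 \N(a\pm b)=\N(a)+\N(b)\pm\Tr(a^qb)\qquad(a,b\in\F_{q^2}).
\end{equation}

\subsection{Generalized Zetterberg codes and their covering radii}

Let $U=\{u\in\F_{q^2}:\N(u)=1\}$, a group of order $q+1$. The code $\Cm$ consists of the vectors $(c_u)_{u\in U}$ over $\F_{q_0}$ with $\sum_u c_uu=0$. Its syndromes are therefore the elements of $\F_{q^2}$, and its columns are the elements of $U$.

The span of $U$ is a subfield of $\F_{q^2}$ with more than $q$ elements, so it is the whole field. For a subspace $W\le\F_{q^2}$, let $\tau(W)$ be the least number of columns whose span contains $W$. Since any $t$ syndromes lie in a subspace of dimension $t$, we have
\begin{equation}\label{eq:rho}
 t\le\rho_t(\Cm)=\max_{\dim W=t}\tau(W)\le2m\qquad(1\le t\le2m).
\end{equation}

\subsection{Quadratic equations and plane cubics}

For $c\in\F_q^*$ and $b\in\F_q$, put
\[R_c(b)=\#\{X\in\F_q^*:\ X+c/X=b\}.\]
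Note that $\sum_{b\in\F_q}R_c(b)=q-1$.

\begin{lemma}\label{lem:roots}
Exactly $2-R_c(b)$ elements of $\F_{q^2}$ have norm $c$ and trace $b$.
\end{lemma}

\begin{proof}
Such elements are roots of $Z^2-bZ+c$, and $R_c(b)$ is the number of distinct roots of this polynomial in $\F_q$. If the polynomial is irreducible, both of its roots have norm $c$ and trace $b$. A root $z\in\F_q$ has $\N(z)=z^2$ and $\Tr(z)=2z$, so it qualifies exactly when it is a double root. Hence the count is $2$, $1$, or $0$ according as $R_c(b)$ is $0$, $1$, or $2$.
\end{proof}

Hasse's theorem \cite[Theorem~V.1.1]{Silverman} states that an elliptic curve $E$ over $\F_q$ satisfies $|\#E(\F_q)-(q+1)|\le2\sqrt q$. The lower bound extends to degenerate cubics, which spares us any discriminant computation.

\begin{lemma}\label{lem:hasse}
Let $E$ be a projective plane cubic over $\F_q$, possibly reducible, with a nonsingular rational point $O$. Then $\#E(\F_q)\ge q+1-2\sqrt q$.
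\end{lemma}

\begin{proof}
If $E$ is nonsingular, it is an elliptic curve and Hasse's theorem applies. Otherwise, consider the unique component of $E$ over $\overline{\F}_q$ that passes through $O$. It is fixed by Frobenius, and hence defined over $\F_q$. If it is a line or a conic, it has $q+1$ rational points. If it is a singular cubic, its unique singular point is a rational double point. At least $q-1$ rational lines through that point are not tangent there, and each meets the cubic in one further rational point. In all these cases $\#E(\F_q)\ge q$.
\end{proof}

\section{Upper and lower bounds on the generalized covering radii}\label{sec:bounds}

We now prove Theorem~\ref{thm:main}, beginning with the two lower bounds.

\subsection{Lower bounds from counting and from a subfield}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Put $r=2t-1$, and choose one column from each of the $n=(q+1)/\delta$ cosets of $\{\pm1\}$ in $U$. These columns span $\F_{q^2}$, so $n\ge2m>r\ge3$. Suppose that $\rho_t(\Cm)\le r$. Then each of the $q^{2t}$ ordered $t$-tuples of syndromes lies in the span of $r$ chosen columns, and one such span contains at most $q_0^{rt}$ tuples. Therefore
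\[
 q^{2t}\le\binom nr q_0^{rt}
 =\Theta_{q_0,t}\prod_{j=0}^{r-1}(q+1-\delta j)
 \le\Theta_{q_0,t}\,(q+1)q(q-1)q^{r-3}
 <\Theta_{q_0,t}\,q^{2t-1}.
\]
This contradicts $q\ge\Theta_{q_0,t}$.
\end{proof}

The next lemma is the sphere-packing argument, applied in a quotient space.

\begin{lemma}\label{lem:packing}
Let $\dim W=t$. If no nonzero element of $W$ is a combination of at most two columns, then $\tau(W)\ge h_{q_0}(t)$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_\ell$ be a smallest set of columns whose span $S$ contains $W$. These columns are linearly independent. By hypothesis, the $1+(q_0-1)\ell$ distinct vectors $0$ and $\lambda u_i$, with $\lambda\in\F_{q_0}^*$, remain distinct in $S/W$. This quotient has $q_0^{\ell-t}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $K=\F_{q_0^s}$, and let $V=\{a\in\F_q:\ a^{q_0^s}=-a\}$ be the kernel of the trace from $\F_q$ to $K$. Then $\dim V=s$, and $a^2\in K$ for all $a\in V$. The intersection $V\cap\F_{q_0}$ is zero for odd $q_0$ and one-dimensional for even $q_0$. Hence $V$ has a $t$-dimensional subspace $W$ with $W\cap\F_{q_0}=\{0\}$.

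Suppose that a nonzero $a\in W$ equals $\lambda u+\mu v$, where $\lambda,\mu\in\F_{q_0}$ and $u,v\in U$. Applying \eqref{eq:polar} to $\N(a-\lambda u)=\mu^2$, we find that $z=a\lambda u$ satisfies
\[\Tr(z)=a^2+\lambda^2-\mu^2\in K,\qquad \N(z)=a^2\lambda^2\in K.\]
Thus $z$ is a root of a quadratic over $K$, and so it lies in $\F_q$. Then $\lambda u\in\F_q$, which gives $(\lambda u)^2=\N(\lambda u)=\lambda^2$ and $\lambda u=\pm\lambda$. By symmetry $\mu v=\pm\mu$. It follows that $a\in\F_{q_0}$, a contradiction. Lemma~\ref{lem:packing} now applies to $W$.
\end{proof}

\subsection{The upper bound}

For $a\in\F_{q^2}^*$, define
\[P(a)=\{(x,w)\in U\times U:\ \N(a-x)=\N(1+w)\}.\]
Two elements of equal norm differ by a factor in $U$, also when both are zero. Hence each $(x,w)\in P(a)$ gives a three-column representation
\begin{equation}\label{eq:three}
 a=x+y+yw\qquad\text{for some }y\in U.
\end{equation}

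\begin{proposition}\label{prop:cubic}
Let $a\in\F_{q^2}^*$ and $c=\N(a)$. Then $|P(a)|=\#E_c(\F_q)$, where $E_c$ is the plane cubic
\[XY\bigl(X+Y+(1-c)Z\bigr)+(X+cY)Z^2=0.\]
In particular, $|P(a)|\ge q+1-2\sqrt q$.
\end{proposition}

\begin{proof}
By \eqref{eq:polar}, the condition defining $P(a)$ is
\begin{equation}\label{eq:traces}
 \Tr(a^qx)+\Tr(w)=c-1.
\end{equation}
As $x$ runs through $U$, the element $a^qx$ runs through the elements of norm $c$. Lemma~\ref{lem:roots} therefore gives
\begin{align*}
 |P(a)|&=\sum_{b\in\F_q}\bigl(2-R_c(b)\bigr)\bigl(2-R_1(c-1-b)\bigr)\\
 &=4q-4(q-1)+\sum_{b\in\F_q}R_c(b)R_1(c-1-b)\\
 &=4+\#\Bigl\{(X,Y)\in\F_q^*\times\F_q^*:\ X+\frac cX+Y+\frac1Y=c-1\Bigr\}.
\end{align*}
After multiplying the last equation by $XY$, we see that its solutions correspond to the rational points $(X:Y:1)$ of $E_c$ with $XY\ne0$. The cubic has exactly four points with $XYZ=0$, namely
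\[(1:0:0),\quad(0:1:0),\quad(1:-1:0),\quad(0:0:1).\]
This proves the identity. The point $(0:0:1)$ is nonsingular, because the linear part of the equation there is $X+cY$. The inequality follows from Lemma~\ref{lem:hasse}.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\dim W=t$. If $\sum_{a\in W\setminus\{0\}}|P(a)|>2(q+1)(q_0^{t-1}-1)$, then $\tau(W)\le2t+1$.
\end{lemma}

\begin{proof}
The sum counts the triples $(a,x,w)$ with $a\in W\setminus\{0\}$ and $(x,w)\in P(a)$. Some $x\in U$ occurs in more than $2(q_0^{t-1}-1)$ of them. By \eqref{eq:traces}, the pair $(a,x)$ determines $\Tr(w)$, so it allows at most two values of $w$. Hence this $x$ occurs with more than $q_0^{t-1}-1$ nonzero vectors $a$. No proper subspace of $W$ contains that many, so they include a basis $a_1,\dots,a_t$ of $W$. By \eqref{eq:three}, we can write $a_i=x+y_i+z_i$ with $y_i,z_i\in U$. The span of $x,y_1,z_1,\dots,y_t,z_t$ then contains $W$.
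\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By \eqref{eq:rho}, we may assume that $t<m$, and it suffices to prove the bound $2t+1$. The hypotheses imply
\begin{equation}\label{eq:range}
 \frac{q_0^{t-1}-1}{q_0^t-1}\le\frac12-\frac1{\sqrt q}.
\end{equation}
Indeed, for $q_0=2$ the left side is $\frac12-\frac1{2^{t+1}-2}$, and $\sqrt q\ge2^{t+1}$. For $q_0\ge3$, the left side is at most $0$, $\frac14$, $\frac13$ when $t=1$, $t=2$, $t\ge3$, respectively. Since $q\ge3^{t+1}$, the right side exceeds these respective values.

Proposition~\ref{prop:cubic} and \eqref{eq:range} show that every nonzero $a$ satisfies
\[
 |P(a)|\ge q+1-2\sqrt q>2(q+1)\Bigl(\frac12-\frac1{\sqrt q}\Bigr)\ge2(q+1)\,\frac{q_0^{t-1}-1}{q_0^t-1}.
\]
Summing over the $q_0^t-1$ nonzero elements of any $t$-dimensional subspace $W$ and applying Lemma~\ref{lem:average}, we obtain $\tau(W)\le2t+1$.
\end{proof}

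\begin{remark}
The identity in Proposition~\ref{prop:cubic} gives $|P(a)|\ge4$ without Hasse's theorem. By \eqref{eq:three}, this already yields the bound $\rho_1(\Cm)\le3$ of \cite{XiongYan} for all $q_0$ and $m$. A pigeonhole argument of a similar kind appears in \cite[Section~4]{MTQ} for odd $q$.
\end{remark}

\section{The second radius of the binary codes}\label{sec:binary}

This section is not needed for Theorem~\ref{thm:main}. Let $q_0=2$, and let $\tr$ be the trace from $\F_q$ to $\F_2$. For $b\in\F_q^*$, the polynomial $Z^2+bZ+1$ has no root in $\F_q$ exactly when $\tr(1/b^2)=\tr(1/b)$ equals $1$. Moreover, $\N(1+w)=\Tr(w)$ for $w\in U$. Hence Lemma~\ref{lem:roots} gives
\begin{equation}\label{eq:two}
 b=\N(1+w)\text{ for some }w\in U\quad\Longleftrightarrow\quad\tr(1/b)=1.
\end{equation}
A sum of two columns $u+v$ has norm $\N(1+v/u)$. Thus a nonzero syndrome needs at least three columns if its inverse norm has trace zero and differs from $1$.

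\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $m\ge4$. For the lower bound, choose $\gamma\in\F_q\setminus\F_2$ with $\tr(\gamma)=0$. The independent linear conditions $\tr(\xi)=1$ and $\tr(\gamma\xi)=0$ have $q/4$ solutions, so we may choose one with $\gamma\xi\ne1$. Take $a\in\F_{q^2}$ with $\N(a)=1/\gamma$ and, by \eqref{eq:two}, take $w\in U$ with $\N(1+w)=1/\xi$. The nonzero elements $a$, $aw$, $a(1+w)$ of $W=\langle a,aw\rangle$ have inverse norms $\gamma$, $\gamma$, $\gamma\xi$. Each therefore needs at least three columns, and Lemma~\ref{lem:packing} gives $\tau(W)\ge h_2(2)=5$.

The upper bound for $m\ge6$ is Theorem~\ref{thm:main}(i). For $m=4,5$, Lemma~\ref{lem:average} reduces it to the inequality $3|P(a)|>2(q+1)$ for all $a\ne0$. If $a\in U$, then $(x,x/a)\in P(a)$ for every $x\in U$, which suffices. For $a\notin U$ we use the divisibility observed in \cite[Lemma~5.1]{LLLS}. In this case \eqref{eq:three} is a bijection between $P(a)$ and the ordered triples of columns with sum $a$. The entries of such a triple are distinct, so $6$ divides $|P(a)|$. Proposition~\ref{prop:cubic} now gives $|P(a)|\ge12$ for $q=16$ and $|P(a)|\ge24$ for $q=32$, as required.

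For $m=1$, the value follows from \eqref{eq:rho}.

For $m=2$, the ten pairs of columns cannot span all $35$ two-dimensional subspaces, so $\rho_2\ge3$. Conversely, represent two syndromes by the rows of a binary $2\times5$ matrix. Two of the five positions carry the same pair of entries. The elements of $U$ sum to zero, so we may add the all-one vector to either row, and in this way clear both positions. Hence $\rho_2=3$.

For $m=3$, let $\alpha$ generate $U$. Then $U=\F_4^*\cup\F_4^*\alpha\cup\F_4^*\alpha^2$ and $\F_{64}=\F_4\oplus\F_4\alpha\oplus\F_4\alpha^2$. The subspace $\F_4(1+\alpha+\alpha^2)$ projects onto each summand, so covering it requires two columns from each. Together with \eqref{eq:rho}, this gives $\rho_2=6$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved the general bounds of Li, Li, Luo, and Sun, in the same ranges of parameters, from elementary counting and Hasse's theorem. The simplification comes from comparing the norms of $a-x$ and $1+w$. This turns the count of three-column representations into an exact point count on one plane cubic, for all characteristics and all nonzero syndromes at once. The binary hypothesis $m\ge2t+2$ enters only through \eqref{eq:range}. Some restriction is necessary there, since $\rho_2(\mathcal B_3)=6$.

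\begin{thebibliography}{99}

\bibitem{AMNT} G. N. Alfarano, G. Marino, A. Neri, and R. Trombetti, A geometric approach to generalized covering radii of linear codes, arXiv:2606.16669, 2026.

\bibitem{CM} C. Camarero and C. Mart\'inez, Quasi-perfect Lee codes of radius 2 and arbitrarily large dimension, \emph{IEEE Trans. Inf. Theory} 62 (2016); arXiv:1412.5797.

\bibitem{CHLL} G. Cohen, I. Honkala, S. Litsyn, and A. Lobstein, \emph{Covering Codes}, North-Holland, Amsterdam, 1997.

\bibitem{EFS} D. Elimelech, M. Firer, and M. Schwartz, The generalized covering radii of linear codes, \emph{IEEE Trans. Inf. Theory} 67 (2021), 8070--8085.

\bibitem{LW} G. Lachaud and J. Wolfmann, The weights of the orthogonals of the extended quadratic binary Goppa codes, \emph{IEEE Trans. Inf. Theory} 36 (1990), 686--692.

\bibitem{LLLS} Shitao Li, Y. Li, G. Luo, and Z. Sun, Subspace coverings and generalized covering radii of generalized Zetterberg codes, arXiv:2609.25115, 2026.

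\bibitem{LiXiong} Shuxing Li and M. Xiong, The generalized covering radii of Melas codes, arXiv:2608.29906, 2026.

\bibitem{MTQ} S. Mesnager, C. Tang, and Y. Qi, Quasi-perfect Lee codes from quadratic curves over finite fields, arXiv:1608.06748, 2016.

\bibitem{SHO} M. Shi, T. Helleseth, and F. \"Ozbudak, Covering radius of generalized Zetterberg type codes over finite fields of odd characteristic, \emph{IEEE Trans. Inf. Theory} 69 (2023), 7025--7048.

\bibitem{SLHO} M. Shi, Shitao Li, T. Helleseth, and F. \"Ozbudak, Determining the covering radius of all generalized Zetterberg codes in odd characteristic, arXiv:2411.14087, 2024.

\bibitem{Silverman} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{XiongYan} M. Xiong and H. Yan, On covering radius of generalized Zetterberg codes, arXiv:2510.25295, 2025.

\bibitem{XiongYip} M. Xiong and C. H. Yip, On generalized covering radii of binary primitive double-error-correcting BCH codes, arXiv:2603.21068, 2026.

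\bibitem{Zetterberg} L.-H. Zetterberg, Cyclic codes from irreducible polynomials for correction of multiple errors, \emph{IRE Trans. Inf. Theory} 8 (1962), 13--20.

\end{thebibliography}

\end{document}
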